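# Two elementary examples of Rees algebras with non-Noetherian Proj

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutkosky proved that the Proj of the Rees algebra of a divisorial filtration on a three-dimensional normal excellent local ring need not be Noetherian. He also proved that the fiber cone of a filtration on a two-dimensional regular local ring can have infinitely many minimal primes. We give short proofs of both theorems by explicit examples. The first proof consists of evaluating a polynomial at three points and counting linear equations, and it works on the regular ring $\mathbb Q[x,y,z]_{(x,y,z)}$. The second rests on one quadratic identity and works on every two-dimensional regular local ring.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local domain. A *filtration* $\mathcal I$ is a sequence of ideals $R=I_0\supseteq I_1\supseteq\cdots$ with $I_mI_n\subseteq I_{m+n}$. Its Rees algebra is $R[\mathcal I]=\bigoplus_{n\ge0} I_nt^n\subseteq R[t]$. The *closed fiber* of $\operatorname{Proj}R[\mathcal I]$ is $\operatorname{Proj}(R[\mathcal I]/\mathfrak mR[\mathcal I])$.

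A valuation of the fraction field that dominates $R$ is *divisorial* if its residue field has transcendence degree $\dim R-1$ over $R/\mathfrak m$. Finitely many divisorial valuations $v_i$ and positive rational numbers $a_i$ define a *divisorial filtration*
$$I_n=\{g\in R: v_i(g)\ge na_i\text{ for all }i\}.$$

### Previous results

On a two-dimensional normal excellent local ring, every divisorial filtration has Noetherian Proj. This is due to Russo, with another proof by Cutkosky; see [1, Theorem 1.1]. The two main theorems of [1] show that this fails in dimension three, and also for non-divisorial filtrations.

* **[1, Theorem 4.3].** There are three-dimensional normal excellent local rings with divisorial filtrations of $\mathfrak m$-primary ideals whose Proj is not Noetherian.

  The proof takes the Gauss extension of a divisorial valuation on a surface singularity whose associated graded ring is not Noetherian. The existence of that valuation comes from Cutkosky's theorem relating finite generation to torsion in the divisor class group [1, Theorem 3.4 and Proposition 3.9].

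* **[1, Theorem 6.3].** There is a filtration of $\mathfrak m$-primary ideals on a two-dimensional regular local ring whose Proj is two-dimensional and whose closed fiber is one-dimensional, with infinitely many one-dimensional components.

  The proof uses an infinite sequence of blowups, a case analysis of intersection numbers, Lipman's global generation theorem, and rank two valuations. The same example is used again in [2].

I know of no other proofs of these theorems. In a related direction, Cossart, Galindo and Piltant [3] constructed a divisorial valuation of $k[x,y,z]_{(x,y,z)}$, in characteristic zero, whose associated graded ring is not Noetherian. A non-Noetherian graded ring can have Noetherian Proj, so that result does not by itself give the first theorem.

### What is new

The *monomial valuation* with given weights on the variables of a polynomial ring assigns to a nonzero polynomial the least weight of a monomial occurring in it.

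**Theorem A.** *Let $k$ be a field with an element $\lambda\ne0$ that is not a root of unity, for example $k=\mathbb Q$ and $\lambda=2$. Let $S=k[x,y,z]_{(x,y,z)}$. Let $v_1,v_2,v_3$ be the monomial valuations with weights $(1,2,4)$ in the respective linear coordinate systems*
$$(x,\ x+y,\ z),\qquad (y,\ y+z,\ x),\qquad (z,\ z+\lambda x,\ y).\tag{1}$$
*Then*
$$I_n=\{g\in S: v_i(g)\ge 6n\text{ for }i=1,2,3\}$$
*is a divisorial filtration of $\mathfrak m_S$-primary ideals, and neither $\operatorname{Proj}S[\mathcal I]$ nor its closed fiber is locally Noetherian.*

**Theorem B.** *Let $R$ be any two-dimensional regular local ring, with maximal ideal $\mathfrak m=(x,y)$. Then*
$$I_n=\big(x^ay^b:\ ja+j^2b\ge(2j-1)n\text{ for all integers }j\ge1\big)$$
*is a filtration of $\mathfrak m$-primary ideals, and $\mathfrak mR[\mathcal I]$ has infinitely many minimal primes. The closed fiber has dimension one and infinitely many one-dimensional irreducible components. The scheme $\operatorname{Proj}R[\mathcal I]$ has dimension two and is not Noetherian.*

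The ring $S$ is regular and essentially of finite type over a field, hence normal and excellent. So these statements contain both theorems of [1]. They add that the ring in the first theorem can be regular, and that the second needs no hypothesis on the residue field.

The main contribution is the simplicity of the proofs. They use no resolution of singularities, intersection theory, class groups, or earlier examples of infinite generation. Apart from elementary algebra, we use two textbook facts.

1. Every affine open subset of a locally Noetherian scheme is the spectrum of a Noetherian ring [5, Proposition II.3.2].
2. If $R\subseteq B$ are domains and $R$ is Noetherian, then $\dim B\le\dim R+\operatorname{trdeg}_RB$. This follows from the dimension inequality [6, Theorem 15.5]. Finite generation of $B$ is not needed, since a finite strict chain of primes stays strict in some finitely generated subalgebra.

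### Sources of the ideas

Theorem A is modeled on the classical configuration of nine points on a plane cubic in non-torsion position. Here the cubic is the triangle $xyz=0$, with three infinitely near points on each side. The use of non-torsion classes to obtain infinite generation goes back to Rees [7] and Zariski [10]. Splitting off the cubic, as in Step 1 below, is familiar from Steinberg's treatment [9] of Nagata's counterexample to Hilbert's fourteenth problem.

Theorem B uses the standard filtration attached to a convex region; see [4, Example 3.2], where it is credited to Wolfe. Our region has infinitely many edges. This choice is suggested by Singla's description [8] of the minimal primes of fiber rings of monomial ideals in terms of faces of the Newton polyhedron.

## 2. Proof of Theorem A

Write $A=k[x,y,z]$ and $\mathfrak m=(x,y,z)A$. Let $(X,Y,Z)$ denote any one of the coordinate systems (1). The corresponding valuation dominates $S$ and has residue field $k(Y/X^2,Z/X^4)$, so it is divisorial. For $n\ge1$ we have $\mathfrak m_S^{6n}\subseteq I_n\subseteq\mathfrak m_S$, so $I_n$ is $\mathfrak m_S$-primary.

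Put $f=xyz$. Each $v_i$ takes the values $1,1,4$ on $x,y,z$ in some order, so $v_i(f)=6$. Consider the ring
$$T=\{g/f^n:\ n\ge0,\ g\in A,\ v_i(g)\ge6n\text{ for }i=1,2,3\}\subseteq A[1/f].$$
The affine chart $D_+(ft)$ of $\operatorname{Proj}S[\mathcal I]$ has coordinate ring $\bigcup_n f^{-n}I_n=T\otimes_AS$. Hence $\operatorname{Spec}(T/\mathfrak mT)$ is an affine open subset of the closed fiber. It suffices to prove that $T/\mathfrak mT$ is not Noetherian.

The coordinates (1) are linear, so the conditions $v_i(g)\ge 6n$ define homogeneous ideals of $A$. Thus $T=\bigoplus_{e\in\mathbb Z}T_e$ is graded by the usual degree of rational functions.

**Step 1: $T_0=k$, and $T_e=0$ for $e<0$.**

Write a nonzero homogeneous element of degree at most $0$ as $g/f^n$, with $n\ge0$ minimal. Then $g$ is a form of degree at most $3n$, and $v_i(g)\ge6n$ for all $i$. If $n=0$, the element is constant, as required. Suppose that $n\ge1$.

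A monomial $X^aY^b$ of degree $a+b\le3n$ and weight $a+2b\ge6n$ must be $Y^{3n}$. Setting $Z=0$ in each of the three coordinate systems therefore gives
$$g(x,y,0)=\alpha(x+y)^{3n},\qquad g(0,y,z)=\beta(y+z)^{3n},\qquad g(x,0,z)=\gamma(z+\lambda x)^{3n}$$
with $\alpha,\beta,\gamma\in k$. Evaluating at $(0,1,0)$, $(0,0,1)$ and $(1,0,0)$ gives
$$\alpha=\beta,\qquad\beta=\gamma,\qquad\alpha=\lambda^{3n}\gamma.$$
Since $\lambda^{3n}\ne1$, all three constants vanish. So $x$, $y$ and $z$ divide $g$, contradicting the minimality of $n$.

**Step 2: $\dim_kT_1=\infty$.**

Fix $n\ge1$ and consider forms $g$ of degree $3n+1$. A monomial $X^aY^bZ^c$ of this degree has weight $3n+1+b+3c$. To ensure $v_i(g)\ge6n$, it is enough that the coefficients of the monomials with $b+3c<3n$ vanish. For each $i$, this imposes
$$\sum_{c=0}^{n-1}(3n-3c)=\frac{3n(n+1)}2$$
linear equations on $g$. The map $g\mapsto g/f^n$ embeds the space of common solutions in $T_1$. Hence, for every $n\ge 1$,
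$$\dim_kT_1\ \ge\ \binom{3n+3}{2}-\frac{9n(n+1)}2\ =\ 3(n+1).$$

**Conclusion.** By Step 1, $T/\mathfrak mT$ is nonnegatively graded, with degree zero part $k$ and degree one part $T_1/\langle x,y,z\rangle_k$. By Step 2, the latter is infinite-dimensional. So the ideal generated by the elements of positive degree is not finitely generated, and $T/\mathfrak mT$ is not Noetherian. ∎

## 3. Proof of Theorem B

The defining inequalities are linear in $(a,b,n)$ and become stronger as $n$ grows, so $\mathcal I$ is a filtration. They also give $\mathfrak m^{2n}\subseteq I_n\subseteq\mathfrak m^n$. Put $B=R[\mathcal I]$ and $\kappa=R/\mathfrak m$, and define
$$\ell_j(x^ay^bt^n)=ja+j^2b-(2j-1)n.$$
Then $B$ is the $R$-span of the set $\Sigma$ of monomials on which every $\ell_j$ is nonnegative.

For $i\ge1$ let $e_i=x^{2i^2-1}\,y\,t^{i(i+1)}$. Expanding gives
$$\ell_j(e_i)=(j-i)(j-i-1).\tag{2}$$
A product of two consecutive integers is nonnegative, so $e_i\in\Sigma$.

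**Step 1: prime ideals from initial forms.**

Fix $j\ge2$. Give $x$ and $y$ the weights $j$ and $j^2$, and let $F_N\subseteq R$ be the ideal generated by the monomials of weight at least $N$. As usual, $\bigoplus_N F_N/F_{N+1}$ is the polynomial ring $\kappa[x,y]$. Indeed, it is a graded quotient of that ring, and a nonzero relation would force $\operatorname{length}(R/F_N)=O(N)$. This is impossible because $F_N\subseteq\mathfrak m^{\lfloor N/j^2\rfloor}$ and $\dim R=2$.

We have $I_n\subseteq F_{(2j-1)n}$. Taking the part of weight $(2j-1)n$ in each degree $n$ therefore defines a ring homomorphism $B\to\kappa[x,y,t]$. It reduces coefficients modulo $\mathfrak m$, keeps the monomials of $\Sigma$ with $\ell_j=0$, and kills the others.

Its image is nonnegatively graded by $\ell_{j+1}$, so we may project onto the part where $\ell_{j+1}=0$. Finally we may set $t=0$. This gives surjections of domains, all preserving the degree in $t$:
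$$B\ \longrightarrow\ \kappa[\mu\in\Sigma:\ell_j(\mu)=0]\ \longrightarrow\ \kappa[\mu\in\Sigma:\ell_j(\mu)=\ell_{j+1}(\mu)=0]\ \longrightarrow\ \kappa.$$
The kernels of the three maps out of $B$ are homogeneous primes $P_j\subseteq Q_j\subseteq M$ containing $\mathfrak mB$. Here $M=\mathfrak m\oplus B_+$, where $B_+=\bigoplus_{n>0}I_nt^n$.

By (2), $e_i\notin P_j$ exactly when $i\in\{j-1,j\}$. So the primes $P_j$ are pairwise distinct. Also by (2), $e_{j-1}\in Q_j$ and $e_j\in B_+\setminus Q_j$. Hence
$$0\subsetneq P_j\subsetneq Q_j\subsetneq M,\qquad\text{and}\qquad Q_j\in\operatorname{Proj}B.\tag{3}$$

**Step 2: dimensions.**

Since $R\subseteq B\subseteq R[t]$, we have $\dim B\le3$. By (3), $P_j$ has height one, so it is minimal over the nonzero ideal $\mathfrak mB$.

Any chain of primes in $\operatorname{Proj}B$ can be extended in $\operatorname{Spec}B$ by adding $M$. A chain in the closed fiber can also be extended by adding $0$. So these two schemes have dimensions at most $2$ and $1$, respectively, and (3) gives equality.

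Finally, (3) shows that the sets $V_+(P_j)$, for $j\ge2$, are one-dimensional. They are infinitely many distinct irreducible components of the closed fiber. A closed subset of a Noetherian scheme has only finitely many components, so $\operatorname{Proj}B$ is not Noetherian. ∎

## 4. A complement: one valuation suffices

Both theorems are now proved. The filtrations constructed for [1, Theorem 4.3] happen to be defined by a single valuation. Our argument gives this too, on the same regular ring $S$, if the triangle is replaced by a nodal cubic. To my recollection, the idea of defining a valuation by high contact with a singular cubic already appears in [3].

**Proposition.** *With $k$, $\lambda$ and $S$ as in Theorem A, put*
$$s=x/z,\qquad u=s-\lambda,\qquad w=y/z-s^2-s^{-1}.$$
*Let $v$ be the monomial valuation of $k(x,y,z)=k(z,u,w)$ with weights $(1,1,9)$ on $(z,u,w)$. Then the conclusions of Theorem A hold for $I_n=\{g\in S:v(g)\ge12n\}$.*

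*Proof.* A form $g$ of degree $d$ equals $z^dg^*$, where
$$g^*=g(s,\ s^2+s^{-1}+w,\ 1)\in k[[u,w]].$$
So $v$ dominates $S$, and its valuation ideals in $k[x,y,z]$ are homogeneous. Its residue field is $k(u/z,w/z^9)$, so it is divisorial. The irreducible cubic
$$f=xyz-x^3-z^3=z^3sw$$
has $v(f)=12$. Define $T=\{g/f^n:n\ge 0,\ g\in k[x,y,z],\ v(g)\ge12n\}$. It suffices to check the two steps of Section 2.

For Step 1, let $n\ge1$, and let $g$ be a form of degree at most $3n$ with $v(g)\ge12n$. Then $v(g^*)\ge9n$. Setting $w=0$ shows that
$$p(s)=s^{3n}g(s,\ s^2+s^{-1},\ 1)$$
vanishes to order at least $9n$ at $s=\lambda$. Now $p$ is a polynomial of degree at most $9n$. Its constant term and its coefficient of $s^{9n}$ both equal the coefficient $\alpha$ of $y^{3n}$ in $g$. Thus $p=\alpha(s-\lambda)^{9n}$ and $\alpha=\alpha(-\lambda)^{9n}$, which forces $p=0$. Since $s\mapsto(s:s^2+s^{-1}:1)$ parametrizes a dense subset of the cubic, $f$ divides $g$.

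For Step 2, let $g$ have degree $3n+1$. Then $v(g)\ge12n$ provided that the coefficients of $u^bw^c$ in $g^*$ vanish whenever $b+9c<9n$. These are $9n(n+1)/2$ linear equations, the same total as before. ∎
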